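\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\calP}{\mathcal P}
\newcommand{\calW}{\mathcal W}
\newcommand{\calT}{\mathcal T}

\begin{document}

\title[Uniform-in-time propagation of chaos for a modified CBO model]
{A short proof of uniform-in-time propagation of chaos for a modified
Consensus-Based Optimization model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the uniform-in-time propagation of chaos theorem of
Choi, Lee, and Song for Consensus-Based Optimization with a regularized Gibbs
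weight. The coupling errors solve an equation of the same form as the particles,
so the two-particle estimate that yields consensus also controls them. What
remains is a weighted average of independent variables, which is handled by the
Cauchy--Schwarz and arithmetic--geometric mean inequalities. No concentration
estimate, exceptional event, or stopping time is needed. Under a weaker condition
on the drift, the proof gives the coupling rate $N^{-1/2}$ in $L^p$, with the
supremum over time inside the expectation. Independently, we derive the
finite-particle global-optimization theorem of the same authors from a single
supermartingale, without passing to the mean-field limit.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Historical survey}
Consensus-Based Optimization (CBO), introduced in \cite{PTTM17}, searches for the
minimizer of a function by attracting noisy particles to a Gibbs-weighted average
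of their positions. Its mean-field equation was analyzed in \cite{CCTT18,FKR24},
and consensus for a finite system was studied through pairwise differences in
\cite{HJK20}. Quantitative mean-field limits on bounded time intervals were
obtained in \cite{GHV23} by synchronous coupling \cite{Szn91}.

Estimates uniform in time are harder, because nothing damps a common translation
of the particles. They were proved for a rescaled model in \cite{HK24}, and in a
weak form on bounded domains in \cite{BEZ25}. Gerber, Hoffmann, Kim, and Vaes
\cite{GHKV25}, building on Malrieu's method \cite{Mal01}, treated the original
model with a bounded Lipschitz objective. Choi, Lee, and Song \cite{CLS25}
introduced the regularized model considered here and obtained $L^p$ estimates for
objectives that may be unbounded. Minimax and second-order models were treated in
\cite{BDEZ26,HHK26}.

The last four works share one strategy. The variation of the weighted mean is
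bounded by the coupling error times the empirical variances of the two coupled
systems. These factors are dependent. To separate them, one proves concentration
inequalities for both variances over the whole time axis, and estimates the
exceptional event by higher moments; see \cite[Lemmas 3.5--3.7 and Appendix
C]{CLS25}. The purpose of this paper is to show that these steps can be omitted.

\subsection{The model}
Let $f:\R^d\to\R$ be locally Lipschitz, with $\underline f:=\inf f>-\infty$, and
let $\alpha,h(\alpha),\lambda,\sigma>0$. The weight in \cite{CLS25} is
$e^{-\alpha f}+h(\alpha)$. Dividing it by $h(\alpha)$ does not affect weighted
means, so we set
\[
\psi:=1+\frac{e^{-\alpha f}}{h(\alpha)},\qquad
1\le\psi\le\Lambda:=1+\frac{e^{-\alpha\underline f}}{h(\alpha)}.
\]
Let $(X_0^i)_{i\ge1}$ be i.i.d.\ with law $\bar\rho_0$, and let $(W^i)_{i\ge1}$ be
independent one-dimensional Wiener processes, independent of the initial data.
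The particle system is
\begin{equation}\label{eq:part}
dX_t^i=-\lambda(X_t^i-m_t)\,dt+\sigma(X_t^i-m_t)\,dW_t^i,\qquad
m_t:=\sum_{j=1}^Nw_t^jX_t^j,\qquad
w_t^j:=\frac{\psi(X_t^j)}{\sum_{k=1}^N\psi(X_t^k)},
\end{equation}
for $1\le i\le N$, and $\mu_t^N:=\frac1N\sum_i\delta_{X_t^i}$ is its empirical
measure. The synchronously coupled nonlinear copies solve
\begin{equation}\label{eq:mf}
d\bar X_t^i=-\lambda(\bar X_t^i-\bar m_t)\,dt+\sigma(\bar X_t^i-\bar m_t)\,dW_t^i,
\qquad \bar X_0^i=X_0^i,\qquad
\bar m_t:=\frac{\int x\psi\,d\bar\rho_t}{\int\psi\,d\bar\rho_t},
\end{equation}
where $\bar\rho_t:=\operatorname{Law}(\bar X_t^i)$ and $t\mapsto\bar m_t$ is
continuous. The copies are i.i.d., and the pairs $(X^i,\bar X^i)_{i\le N}$ are
exchangeable. Both systems have the same finite moments as $\bar\rho_0$ on bounded
time intervals. These standard facts are checked in Appendix \ref{app}.

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $\calW_p$ for the
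Wasserstein distance. For $p\ge2$, define
\[
\lambda_p:=(p-1)\Lambda^{2/p}\sigma^2,\qquad \gamma_p:=\lambda-\lambda_p,\qquad
K_p:=\Lambda^{1/p}\|X_0^1-X_0^2\|_p .
\]
Constants denoted by $C_p$ depend only on $p$.

\subsection{Main results}
\begin{assumption}\label{as:lip}
For every $\alpha>0$, the function $e^{-\alpha f}$ is globally Lipschitz. We write
$L$ for the Lipschitz constant of $\psi$.
\end{assumption}

\begin{assumption}\label{as:min}
The infimum of $f$ is attained at a point $x^*$ near which $f$ is $C^2$, the
matrix $\nabla^2f(x^*)$ is positive definite, and
$\inf_{|x-x^*|\ge r}f(x)>\underline f$ for every $r>0$.
\end{assumption}

The first theorem contains the consensus statements
\cite[Theorems 1.1(i) and 1.3(i)]{CLS25}, with a smaller threshold in the
mean-field case. We do not revisit the weighted-energy estimates in part (ii) of
those theorems.

\begin{theorem}[Consensus formation]\label{thm:cons}
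Let $p\ge2$, $\bar\rho_0\in\calP_p(\R^d)$, and $\lambda>\lambda_p$. Let $(U^i,c)$
stand for either a solution $(X^i,m)$ of \eqref{eq:part} or a solution
$(\bar X^i,\bar m)$ of \eqref{eq:mf}. Then, for all $t\ge0$,
\begin{equation}\label{eq:decay}
\|U_t^i-c_t\|_p\le K_pe^{-\gamma_pt},\qquad
\Big\|\sup_{s\ge t}|U_s^i-U_t^i|\Big\|_p\le
K_p\Big(\frac{\lambda}{\gamma_p}+\frac{C_p\sigma}{\sqrt{2\gamma_p}}\Big)e^{-\gamma_pt}.
\end{equation}
Almost surely and in $L^p$, the particles converge to a common random vector
$X_\infty^N$, and the nonlinear copies converge to a deterministic point
$x_\infty$.
\end{theorem}

Our main subject is the next theorem. It involves the i.i.d.\ sampling rate
\[
\epsilon_N:=N^{-\frac{q-1}{q}}+
\begin{cases}
N^{-1/2},&p>d/2,\\
N^{-1/2}\log(1+N),&p=d/2,\\
N^{-p/d},&p<d/2.
\end{cases}
\]

\begin{theorem}[Uniform-in-time propagation of chaos]\label{thm:poc}
Let Assumption \ref{as:lip} hold, let $p,q\ge2$ and
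$\bar\rho_0\in\calP_{pq}(\R^d)$, and suppose that
$\lambda>\max\{\lambda_p,\lambda_{pq}\}$. Then, for all $N\ge1$ and $i\le N$,
\begin{equation}\label{eq:coupling}
\E\sup_{t\ge0}|X_t^i-\bar X_t^i|^p\le CN^{-p/2},
\end{equation}
where $C$ depends only on $p,q,\lambda,\sigma,\Lambda,L$, and $K_{pq}$. If $q>2$,
then, with a constant that also depends on $d$,
\begin{equation}\label{eq:poc}
\sup_{t\ge0}\E\,\calW_p^p(\mu_t^N,\bar\rho_t)\le CN^{-p/2}+C\epsilon_N .
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{thm:poc} implies \cite[Theorem 1.2]{CLS25} in full. That theorem
assumes $q>2$ and, in particular,
\[
\lambda>(pq-1)(1+\Lambda^{\frac2{pq}})\sigma^2+2(p-1)(3+\Lambda^{\frac2p})\sigma^2
>\lambda_{pq}+\lambda_p .
\]
Its conclusion is \eqref{eq:poc} with $N^{-p/2}$ replaced by the larger or equal
quantity $N^{-\min\{p/2,(q-2)/2\}}$. Estimate \eqref{eq:coupling} also gives
$\E|X_\infty^N-x_\infty|^p\le CN^{-p/2}$, which sharpens the rate in
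\cite[Corollary 1.4]{CLS25}.
\end{remark}

The proof starts from the identity
\begin{equation}\label{eq:split}
m_t-\bar m_t=\sum_{j=1}^Nw_t^j(X_t^j-\bar X_t^j)+\sum_{j=1}^Nw_t^j(\bar X_t^j-\bar m_t).
\end{equation}
The first sum is a convex combination of the coupling errors. It need not be
small, because the contraction of pairwise differences absorbs it, whatever the
weights are. The second sum involves the interacting particles only through the
bounded weights. Hence the variance of the interacting system never appears.
Closing the estimate by Gr\"onwall's lemma with an integrable coefficient is an
idea taken from \cite{GHKV25}.

The last theorem is independent of the other two.

\begin{theorem}[Finite-particle global optimization]\label{thm:opt}
Let Assumptions \ref{as:lip} and \ref{as:min} hold, let $\lambda>\sigma^2$, and let
$\bar\rho_0\in\calP_2(\R^d)$ with $x^*\in\operatorname{supp}\bar\rho_0$. There is
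$\beta=\beta(f,\lambda,\sigma)>0$ with the following property. Given
$\delta,\varepsilon>0$, for every sufficiently large $\alpha$ there is $N_0$ such
that, if $N\ge N_0$ and $0<h(\alpha)\le e^{-\alpha(\underline f+\beta)}$, then
\[
\bbP\big(X_t^1,\dots,X_t^N\text{ converge as }t\to\infty
\text{ to a common point of }B_\delta(x^*)\big)\ge1-\varepsilon .
\]
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.5]{CLS25}, whose landscape and nondegeneracy
conditions imply Assumption \ref{as:min}, and which also requires full support
and a moment of order greater than two. The proof there combines a local-mass
estimate, a quantitative Laplace principle, mean-field entrance, finite-horizon
propagation of chaos, and trapping by a convex energy. We keep the convex energy
and replace the four other steps by one comparison of weights.
\end{remark}

\subsection{Organization of the paper}
Section \ref{sec:cons} establishes the two-particle estimate and Theorem
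\ref{thm:cons}. Section \ref{sec:poc} deduces Theorem \ref{thm:poc}. Section
\ref{sec:opt} proves Theorem \ref{thm:opt}, and Appendix \ref{app} concerns
well-posedness. No result of \cite{CLS25} or \cite{GHKV25} is used without proof.

\section{Large-time analysis of the particle and mean-field systems}\label{sec:cons}

\subsection{A two-particle estimate}
The following computation is the one behind \cite[Lemma 2.2]{CLS25}. We state it
for an arbitrary center $c$, so that it applies to the particles, to the nonlinear
copies, and to their differences.

\begin{lemma}\label{lem:pair}
Let $p\ge2$. Let $U^1,U^2,c$ be continuous adapted processes in $\R^d$ whose
suprema over bounded time intervals belong to $L^p$, and suppose that
\begin{equation}\label{eq:U}
dU_t^i=-\lambda(U_t^i-c_t)\,dt+\sigma(U_t^i-c_t)\,dW_t^i,\qquad i=1,2.
\end{equation}
Set $u(t):=\|U_t^1-U_t^2\|_p$ and $a(t):=\max_{i=1,2}\|U_t^i-c_t\|_p$. Then $u^p$
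is locally absolutely continuous, and
\begin{equation}\label{eq:pair}
(u^p)'\le-p\lambda u^p+p(p-1)\sigma^2u^{p-2}a^2 .
\end{equation}
Moreover, for $0\le t_0<t_1\le\infty$,
\begin{equation}\label{eq:disp}
\Big\|\sup_{t_0\le t<t_1}|U_t^1-U_{t_0}^1|\Big\|_p\le
\lambda\int_{t_0}^{t_1}a\,dt+C_p\sigma\Big(\int_{t_0}^{t_1}a^2\,dt\Big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The drift of $D:=U^1-U^2$ is $-\lambda D$, and the Hessian of $|x|^p$ is at most
$p(p-1)|x|^{p-2}I$. Since $W^1$ and $W^2$ are independent, It\^o's formula gives
\[
\frac{d}{dt}\E|D_t|^p\le-p\lambda\,\E|D_t|^p
+\frac{p(p-1)\sigma^2}{2}\sum_{i=1}^2\E\big[|D_t|^{p-2}|U_t^i-c_t|^2\big].
\]
The stochastic integrals have mean zero, because the square roots of their
quadratic variations are integrable. H\"older's inequality now yields
\eqref{eq:pair}. For \eqref{eq:disp}, integrate \eqref{eq:U} and use Minkowski's
inequality, together with the Burkholder--Davis--Gundy inequality
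$\|\sup_t|\int_{t_0}^tA\,dW|\|_p\le C_p\|(\int|A|^2\,dt)^{1/2}\|_p$.
\end{proof}

We bound $a$ in terms of $u$ by Jensen's inequality. Let $N\ge2$ and let
$U^1,\dots,U^N$ be exchangeable. The weights $w^j$ in \eqref{eq:part} lie in
$[0,\Lambda/N]$ and sum to one, so
\begin{equation}\label{eq:jensen}
\E\Big|U^i-\sum_jw^jU^j\Big|^p\le\E\sum_jw^j|U^i-U^j|^p\le\Lambda\,\E|U^1-U^2|^p .
\end{equation}
In the same way, since the nonlinear copies are independent,
\begin{equation}\label{eq:jensen-mf}
\E|\bar X_t^i-\bar m_t|^p\le\Lambda\,\E\int|\bar X_t^i-x|^p\,\bar\rho_t(dx)
=\Lambda\,\E|\bar X_t^1-\bar X_t^2|^p .
\end{equation}

\subsection{Proof of Theorem \ref{thm:cons}}
The particle system with $N=1$ is constant in time. In every other case,
\eqref{eq:jensen} or \eqref{eq:jensen-mf} gives $a\le\Lambda^{1/p}u$. Then
\eqref{eq:pair} yields $(u^p)'\le-p\gamma_pu^p$, and so
$a(t)\le K_pe^{-\gamma_pt}$. Inserting this in \eqref{eq:disp} with $t_1=\infty$
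proves \eqref{eq:decay}. The second bound in \eqref{eq:decay} shows that $U_t^i$ is
Cauchy almost surely and in $L^p$. By the first, its limit is the $L^p$ limit of
$c_t$. Hence the limit does not depend on $i$, and it is deterministic when
$c=\bar m$. \qed

\section{Uniform-in-time propagation of chaos}\label{sec:poc}

In this section the hypotheses of Theorem \ref{thm:poc} are in force, and $C$
denotes constants independent of $N$ and $t$. Put
\[
Z_t^j:=X_t^j-\bar X_t^j,\qquad Y_t^j:=\bar X_t^j-\bar m_t,\qquad
R_t:=\sum_{j=1}^Nw_t^jY_t^j .
\]
For fixed $t$, the $Y_t^j$ are i.i.d. Theorem \ref{thm:cons}, with exponent $pq$,
gives
\begin{equation}\label{eq:v}
\|Y_t^1\|_{2p}\le\|Y_t^1\|_{pq}\le v(t):=(1+K_{pq})e^{-\gamma_{pq}t}.
\end{equation}

\subsection{Estimate of the remainder}
We use the Marcinkiewicz--Zygmund inequality in the following form: for i.i.d.\
vectors $\xi_j$ in a Euclidean space and $p\ge2$,
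\begin{equation}\label{eq:MZ}
\Big\|\frac1N\sum_{j=1}^N\xi_j-\E\xi_1\Big\|_p\le C_pN^{-1/2}\|\xi_1\|_p .
\end{equation}

\begin{lemma}\label{lem:R}
For all $t\ge0$, we have $\|R_t\|_p\le Cv(t)\big(\|Z_t^1\|_p+N^{-1/2}\big)$.
\end{lemma}

\begin{proof}
We omit $t$ and set
\[
T:=\frac1N\sum_j\psi(\bar X^j)Y^j,\qquad
Q:=\frac1N\sum_j|\psi(X^j)-\psi(\bar X^j)|^2,\qquad
S:=\frac1N\sum_j|Y^j|^2 .
\]
Since $\psi\ge1$, the Cauchy--Schwarz inequality gives
\[
|R|\le\Big|\frac1N\sum_j\psi(X^j)Y^j\Big|\le|T|+\sqrt Q\,\sqrt S .
\]
By the arithmetic--geometric mean inequality and $\E S\le v^2$,
\[
\sqrt S\le\frac{v^2+S}{2v}\le v+\frac{|S-\E S|}{2v}.
\]
We multiply by $\sqrt Q$, and use $\sqrt Q\le\Lambda$ in the second term only:
\begin{equation}\label{eq:R}
|R|\le|T|+v\sqrt Q+\frac{\Lambda}{2v}\,|S-\E S| .
\end{equation}
The definition of $\bar m$ says that $\E T=0$. Hence \eqref{eq:MZ} and
\eqref{eq:v} give
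\[
\|T\|_p\le C_p\Lambda vN^{-1/2},\qquad \|S-\E S\|_p\le C_pv^2N^{-1/2}.
\]
Finally, $Q^{p/2}\le L^p\frac1N\sum_j|Z^j|^p$ by Jensen's inequality, so
$\|\sqrt Q\|_p\le L\|Z^1\|_p$. Take the $L^p$ norm in \eqref{eq:R}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:poc}}
If $N=1$, then $X^1$ is constant and \eqref{eq:coupling} follows from
\eqref{eq:decay}. We prove \eqref{eq:coupling} for $N\ge2$ in Steps 1 and 2.

\medskip\noindent\textbf{Step 1: Contraction of the differences of errors.}
Subtracting \eqref{eq:mf} from \eqref{eq:part} shows that $U^i=Z^i$ solves
\eqref{eq:U} with $c=m-\bar m$ and $Z_0^i=0$. Let $u$ and $a$ be as in Lemma
\ref{lem:pair}, and put $r(t):=\|R_t\|_p$. Identity \eqref{eq:split} reads
$c=\sum_jw^jZ^j+R$, so \eqref{eq:jensen} gives
\begin{equation}\label{eq:a}
a\le\Lambda^{1/p}u+r .
\end{equation}
By \eqref{eq:pair} and Young's inequality,
\[
(u^p)'\le-p\gamma_pu^p+C\big(u^{p-1}r+u^{p-2}r^2\big)\le-\gamma_pu^p+Cr^p .
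\]
Fix $0<\kappa<\min\{\gamma_p,p\gamma_{pq}\}$. Multiplying by $e^{\kappa t}$ and
integrating from $u(0)=0$, we find
$(\gamma_p-\kappa)\int_0^te^{\kappa s}u^p\,ds\le C\int_0^te^{\kappa s}r^p\,ds$.
Together with \eqref{eq:a}, this yields
\begin{equation}\label{eq:int}
\int_0^te^{\kappa s}a(s)^p\,ds\le C\int_0^te^{\kappa s}r(s)^p\,ds .
\end{equation}

\noindent\textbf{Step 2: Gr\"onwall's lemma.}
The function $z(t):=\E\sup_{s\le t}|Z_s^1|^p$ is finite and nondecreasing.
H\"older's inequality gives
$(\int_0^ta^k\,ds)^{p/k}\le C\int_0^te^{\kappa s}a^p\,ds$ for $k=1,2$. Using
\eqref{eq:disp}, then \eqref{eq:int} and Lemma \ref{lem:R}, we obtain
\[
z(t)\le C\int_0^te^{\kappa s}a(s)^p\,ds
\le C\int_0^te^{-(p\gamma_{pq}-\kappa)s}\big(z(s)+N^{-p/2}\big)\,ds .
\]
The exponential is integrable on $[0,\infty)$. Gr\"onwall's lemma therefore gives
$z(t)\le CN^{-p/2}$ for all $t$, which is \eqref{eq:coupling}.

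\medskip\noindent\textbf{Step 3: The sampling error.}
Let $q>2$ and $N\ge1$. The theorem of Fournier and Guillin \cite[Theorem 1]{FG15}
states that, for i.i.d.\ vectors $\xi_j$ in $\R^d$,
\[
\E\,\calW_p^p\Big(\frac1N\sum_{j=1}^N\delta_{\xi_j},\operatorname{Law}(\xi_1)\Big)
\le C(p,q,d)\,\|\xi_1\|_{pq}^p\,\epsilon_N .
\]
We apply it to $\xi_j=Y_t^j$ and translate both measures by $\bar m_t$. With
$\bar\mu_t^N:=\frac1N\sum_j\delta_{\bar X_t^j}$, this gives
$\E\calW_p^p(\bar\mu_t^N,\bar\rho_t)\le Cv(0)^p\epsilon_N$. Since
$\calW_p^p(\mu_t^N,\bar\mu_t^N)\le\frac1N\sum_j|Z_t^j|^p$, the triangle inequality
and \eqref{eq:coupling} prove \eqref{eq:poc}. \qed

\begin{remark}
The proof uses only that $\psi$ is Lipschitz with values in $[1,\Lambda]$.
Moreover, Lemma \ref{lem:pair} holds for any matrix diffusion coefficient whose
Frobenius norm is at most $\sigma|U^i-c|$. The argument thus covers the classical
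model of \cite{GHKV25}, with $\psi=e^{\alpha(\sup f-f)}$ for a bounded Lipschitz
$f$. The thresholds are unchanged for componentwise noise, and $\sigma^2$ is
replaced by $d\sigma^2$ for isotropic noise. For $p=q=2$, it gives a mean-square
coupling error of order $N^{-1}$ using four moments of $\bar\rho_0$.
\end{remark}

\section{Global optimization by the finite-particle system}\label{sec:opt}

This section proves Theorem \ref{thm:opt}. As the noise is scalar, the change of
variables $x\mapsto(\nabla^2f(x^*))^{1/2}(x-x^*)$ preserves the form of
\eqref{eq:part}, and it also preserves the hypotheses. We may therefore assume
that $x^*=0$ and $\nabla^2f(0)=I$. Put $F:=f-\underline f$, and fix
$\theta\in(0,1)$ with
\[
c_*:=\tfrac12\big(\lambda(1-\theta)-\sigma^2(1+\theta)\big)>0 .
\]

\subsection{A convex energy and its soft minimum}
The first construction is that of \cite[Lemma 4.5]{CLS25}.

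\begin{lemma}\label{lem:g}
There are $g\in C^2(\R^d)$ and $\beta>0$ such that $g(0)=0$, $\nabla g(0)=0$, and
\[
(1-\theta)I\preceq\nabla^2g\preceq(1+\theta)I,\qquad
\min\{g,\beta\}=\min\{F,\beta\}.
\]
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(B_2)$ equal to one on $B_1$, and let
$g(x):=\frac12|x|^2+\chi(x/\varrho)\big(F(x)-\frac12|x|^2\big)$. For $k=0,1,2$, the
derivatives of order $k$ of $F-\frac12|x|^2$ are $o(|x|^{2-k})$ at the origin.
Hence $\nabla^2g\to I$ uniformly as $\varrho\to0$, and the Hessian bounds hold for
some small $\varrho$. We have $g=F$ on $B_\varrho$, and both functions have
positive infimum outside $B_\varrho$. Choose $\beta>0$ below these two infima.
\end{proof}

In particular, $\frac{1-\theta}{2}|x|^2\le g(x)\le|x|^2$. Let $\alpha$ be so large
that $\eta:=4e^{-\alpha\beta/3}\le1$, and define
\[
G(y):=\frac1N\sum_ie^{-\alpha y_i},\qquad
\Psi(y):=-\frac1\alpha\log G(y)+\frac\eta N\sum_iy_i .
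\]
The use of an averaged Gibbs weight such as $G$ to locate the consensus point goes
back to \cite{CCTT18,HJK20}. The linear term is added here to compensate for the
regularization and for the region where $F\ne g$. The function $\Psi$ is smooth
and concave, $\Psi(0)=0$, and both of its terms are nonnegative on $[0,\infty)^N$.
Furthermore,
\begin{equation}\label{eq:grad}
\partial_i\Psi=\frac{e^{-\alpha y_i}+\eta G}{NG}\ge\frac\eta N,\qquad
\sum_i\partial_i\Psi=1+\eta .
\end{equation}

\begin{lemma}\label{lem:comp}
Suppose that $\widehat h:=e^{\alpha\underline f}h(\alpha)\le e^{-\alpha\beta}$. Let
$x_1,\dots,x_N\in\R^d$, let $m$ be their $\psi$-weighted mean, and put
$y_i:=g(x_i)$. If $\Psi(y)\le\beta/3$, then
\[
\sum_i\partial_i\Psi(y)\,\big(g(m)-y_i\big)\le0 .
\]
\end{lemma}

\begin{proof}
Put $k:=\eta G(y)$, $\pi_i:=e^{-\alpha y_i}+k$, and
$\ell:=\sum_i\pi_iy_i/\sum_i\pi_i$. By \eqref{eq:grad}, we must show that
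$g(m)\le\ell$. Concavity and $\Psi(0)=0$ give
$(1+\eta)\ell=\nabla\Psi(y)\cdot y\le\Psi(y)\le\beta/3$. Thus $e^{-\alpha\ell}$ and
$G(y)$ both lie in $[e^{-\alpha\beta/3},1]$, and
$\widehat h\le4e^{-2\alpha\beta/3}\le k\le1$. Consequently,
\[
K:=\frac{e^{-\alpha\ell}+\widehat h}{e^{-\alpha\ell}+k}
\quad\text{satisfies}\quad
\tfrac12e^{-\alpha\beta/3}\le K\le1,\qquad Kk\ge2e^{-\alpha\beta}.
\]
The numbers $\phi_i:=e^{-\alpha F(x_i)}+\widehat h$ are proportional to
$\psi(x_i)$. If $y_i<\beta$, then $F(x_i)=y_i$ and
\[
\phi_i-K\pi_i=(1-K)\big(e^{-\alpha y_i}-e^{-\alpha\ell}\big).
\]
If $y_i\ge\beta$, then $y_i>\ell$ and
$\phi_i\le2e^{-\alpha\beta}\le K\pi_i$. In both cases
$(\phi_i-K\pi_i)(y_i-\ell)\le0$. Summing over $i$, as in the proof of Chebyshev's
association inequality, we get
\[
\sum_i\phi_i(y_i-\ell)\le K\sum_i\pi_i(y_i-\ell)=0 .
\]
By convexity, $g(m)\le\sum_i\phi_iy_i/\sum_i\phi_i\le\ell$.
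\end{proof}

\subsection{Proof of Theorem \ref{thm:opt}}
Choose $0<b\le\beta/3$ so small that $\{g\le b\}$ lies in the image of the target
ball under the change of variables. Set
\[
\Psi_t:=\Psi\big(g(X_t^1),\dots,g(X_t^N)\big),\qquad
A_t:=\frac1N\sum_i|X_t^i-m_t|^2,\qquad
\tau:=\inf\{t\ge0:\Psi_t\ge b\}.
\]

\noindent\textbf{Step 1: A supermartingale.}
By It\^o's formula and the two Hessian bounds in Lemma \ref{lem:g}, the drift of
$g(X_t^i)$ is at most
\[
-\lambda\nabla g(X_t^i)\cdot(X_t^i-m_t)+\frac{\sigma^2(1+\theta)}2|X_t^i-m_t|^2
\le\lambda\big(g(m_t)-g(X_t^i)\big)-c_*|X_t^i-m_t|^2 .
\]
Since $\Psi$ is concave, its own It\^o correction is nonpositive. Lemma
\ref{lem:comp} and \eqref{eq:grad} therefore give
\[
\Psi_{t\wedge\tau}+c_*\eta\int_0^{t\wedge\tau}A_s\,ds\le M_t ,
\]
where $M$ is a continuous local martingale with $M_0=\Psi_0$. This initial value is
integrable, as $\Psi_0\le\frac2N\sum_i|X_0^i|^2$ by Jensen's inequality. Being
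nonnegative, $M$ is a supermartingale. Its almost sure convergence and its maximal
inequality yield
\begin{equation}\label{eq:super}
\int_0^\tau A_s\,ds<\infty\quad\text{a.s.},\qquad
\bbP(\tau<\infty)\le\E\min\{1,\Psi_0/b\}.
\end{equation}

\noindent\textbf{Step 2: The initial value.}
By the strong law of large numbers, $\Psi_0$ converges almost surely, as
$N\to\infty$, to
\[
I_\alpha:=-\frac1\alpha\log\int e^{-\alpha g}\,d\bar\rho_0
+4e^{-\alpha\beta/3}\int g\,d\bar\rho_0 .
\]
For every $s>0$, the first term is at most
$s-\alpha^{-1}\log\bar\rho_0(\{g<s\})$, and $\bar\rho_0(\{g<s\})>0$ because
$0\in\operatorname{supp}\bar\rho_0$. Hence $I_\alpha\to0$ as $\alpha\to\infty$. Fix
any $\alpha$ with $\eta\le1$ and $I_\alpha<\varepsilon b$. Bounded convergence in
\eqref{eq:super} gives $\bbP(\tau<\infty)\le\varepsilon$ for all $N\ge N_0$, where
$N_0$ does not depend on $h(\alpha)$.

\medskip\noindent\textbf{Step 3: Convergence on $\{\tau=\infty\}$.}
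This step follows the end of the proof of \cite[Theorem 4.7]{CLS25}. On
$\{\tau=\infty\}$, the local martingales
$J_t^i:=\sigma\int_0^t(X_s^i-m_s)\,dW_s^i$ have finite total quadratic variation by
\eqref{eq:super}, so they converge almost surely. Let $\widehat X$ and
$\widehat J$ be the arithmetic means of the $X^i$ and the $J^i$. Since
$\sum_j(X^j-\widehat X)=0$,
\[
|m-\widehat X|
=\frac{\big|\sum_j(\psi(X^j)-\psi(\widehat X))(X^j-\widehat X)\big|}{\sum_j\psi(X^j)}
\le\frac LN\sum_j|X^j-\widehat X|^2\le LA .
\]
Thus $\widehat X_t=\widehat X_0+\lambda\int_0^t(m_s-\widehat X_s)\,ds+\widehat J_t$
converges to some $X_\infty$. Next, $D:=X^i-\widehat X$ solves
$dD=-\lambda D\,dt+dH$, where $H:=J^i-\widehat J$ converges. Hence
\[
D_t=e^{-\lambda t}D_0+H_t-\lambda\int_0^te^{-\lambda(t-s)}H_s\,ds\longrightarrow0,
\]
and every particle tends to $X_\infty$. Finally,
$(1+\eta)g(X_\infty)=\lim_{t\to\infty}\Psi_t\le b$, so $X_\infty$ lies in the
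target set. \qed

\appendix
\section{Well-posedness and exchangeability}\label{app}

The consensus point in \eqref{eq:part} is a locally Lipschitz function of the
positions, bounded by $\max_j|X^j|$. The standard theory of SDEs with locally
Lipschitz coefficients of linear growth gives a unique global strong solution. If
$\bar\rho_0\in\calP_p$ with $p\ge2$, it also gives
$\E\sup_{t\le T}|X_t^i|^p<\infty$ for every $T<\infty$. Once the continuous path
$\bar m$ is known, \eqref{eq:mf} is linear and the same statements apply to it.
Permuting the data $(X_0^i,W^i)$ permutes the solutions, so uniqueness implies
exchangeability.

It remains to construct $\bar m$, under Assumption \ref{as:lip} and for
$\bar\rho_0\in\calP_2$. For $\xi\in L^2$, put
$m[\xi]:=\E[\psi(\xi)\xi]/\E\psi(\xi)$, so that $|m[\xi]|\le\Lambda\|\xi\|_2$. The
analogue of \eqref{eq:split} is
\[
\big(m[\xi]-m[\zeta]\big)\E\psi(\xi)=\E\big[\psi(\xi)(\xi-\zeta)\big]
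+\E\big[(\psi(\xi)-\psi(\zeta))(\zeta-m[\zeta])\big],
\]
which shows that $m[\cdot]$ is Lipschitz on bounded subsets of $L^2$. For
$c\in C([0,T];\R^d)$, let $U^c$ solve \eqref{eq:U} with $i=1$ and initial value
$X_0^1$. Then $(\calT c)_t:=m[U_t^c]$ is continuous in $t$. By Gr\"onwall's lemma,
\[
\|U_t^c\|_2^2\le C_T\Big(1+\int_0^t|c_s|^2\,ds\Big),\qquad
\|U_t^c-U_t^{c'}\|_2^2\le C_T\int_0^t|c_s-c'_s|^2\,ds .
\]
Put $B:=\Lambda^2C_T$. The closed set $\{c:|c_t|^2\le Be^{Bt}\text{ on }[0,T]\}$ is
invariant under $\calT$ and contains every fixed point. On this set,
$|(\calT c-\calT c')_t|^2\le C\int_0^t|c_s-c'_s|^2\,ds$, so some iterate of $\calT$
is a contraction. Its unique fixed point is $\bar m$ on $[0,T]$, and $T$ is
arbitrary.

\end{document}
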